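\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}

\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\def\E {{\mathcal E}}
\def\F {{\mathcal F}}
\def\PP {{\mathbb P}}
\def\CT {{\rm CT}}
\def\td {{\rm \overline{td}}}
\def\wcol {{\rm wcol}}

\begin{document}
\title{Linear defect suffices for minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
A coloring has defect $d$ if every vertex has at most $d$ neighbors of its own color.
Liu proved that if a graph $H$ has connected tree-depth $h \geq 2$, then $H$-minor free graphs can be colored with $h-1$ colors and bounded defect, which is the least possible number of colors.
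The defect in his proof is a tower of exponentials in $|V(H)|$.
In this paper, we prove that defect $c(h) \cdot |V(H)|$ suffices.
This is optimal for every $H$, up to a factor that depends only on the number of colors.
We also extend Liu's theorem beyond minor-closed families: in any class with bounded expansion, every graph that excludes the closure of the balanced $k$-ary tree of height $h$ as a minor of depth $r(h)$ can be colored with $h-1$ colors and defect $O(k)$.
The linear dependence on $k$ is optimal as well.
\end{abstract}

\section{Introduction}

A {\it $k$-coloring} of a graph assigns one of $k$ colors to each vertex.
It has {\it defect} $d$ if no vertex shares its color with more than $d$ of its neighbors.
There are two quantities to minimize, and the number of colors usually comes first.
The {\it defective chromatic number} $\chi_\Delta(\F)$ of a graph class $\F$ is the least $k$ for which, for some $d$, all graphs in $\F$ have $k$-colorings with defect $d$; it is $\infty$ if there is no such $k$.
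See \cite{w} for a survey.
This paper is about the second quantity: how large must the defect be when only $\chi_\Delta(\F)$ colors are available?

For minor-closed families, the number of colors is governed by rooted trees.
The {\it depth} of a node in a rooted tree is the number of nodes on its path to the root, and the {\it height} of the tree is the largest depth of a node.
Joining every node to all of its proper ancestors gives the {\it closure} of the tree.
The {\it connected tree-depth} $\td(H)$ of a graph $H$ is the least height of a rooted tree whose closure contains $H$ as a subgraph.
In the {\it balanced $k$-ary tree} of height $h$, all leaves have depth $h$ and all other nodes have $k$ children.
We write $\CT_{h,k}$ for its closure.

It is well known that $\CT_{h,k}$ has no $(h-1)$-coloring with defect $k-1$.
Hence $\chi_\Delta(\F) \geq \omega_\Delta(\F)$, where $\omega_\Delta(\F)$ is the supremum of the integers $h$ such that $\F$ contains $\CT_{h,k}$ for infinitely many $k$.
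If $\F$ is the class of $H$-minor free graphs, then $\omega_\Delta(\F)=\td(H)-1$.
Edwards, Kang, Kim, Oum, and Seymour \cite{ekkos} proved that this lower bound is attained when $H$ is complete.
Ossona de Mendez, Oum, and Wood \cite{oow} conjectured that it is always attained, and they verified this when $H$ is complete bipartite and when $\td(H) \leq 3$.
Norin, Scott, Seymour, and Wood \cite{nssw} gave an upper bound exponential in $\td(H)$, and Liu \cite{l} proved the conjecture.

\begin{theorem}[\cite{l}] \label{liu}
For every graph $H$ with $\td(H) \geq 2$, there exists an integer $d$ such that every $H$-minor free graph has a $(\td(H)-1)$-coloring with defect $d$.
Equivalently, $\chi_\Delta(\F)=\omega_\Delta(\F)$ for every minor-closed family $\F$.
\end{theorem}

The proof in \cite{l} uses Ramsey-type arguments.
Its value of $d$ is at least five-fold exponential in an integer $r$ for which $K_{r,r}$ is excluded as a minor, and such an $r$ is at least $|V(H)|/2$.
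Good bounds are known for special graphs $H$.
Van den Heuvel and Wood \cite{hw} obtained defect $t-2$ for $H=K_t$ with $t \geq 4$, defect $2t-2$ for $H=K_{2,t}$, and defect $4t$ for $H=K_{3,t}$.
For $H=K_{s,t}$ with $s \geq 4$ fixed, the main theorem of \cite{oow} gives defect $O(t^{s+1})$.

The main result of this paper is a linear bound for all $H$.

\begin{theorem} \label{main}
For every integer $h \geq 2$, there exists an integer $c=c(h)$ such that for every graph $H$ with $\td(H)=h$, every $H$-minor free graph has an $(h-1)$-coloring with defect $c \cdot |V(H)|$.
\end{theorem}

Theorem \ref{main} is optimal for each individual $H$, up to a factor depending only on $h$.
Indeed, if $n=|V(H)|$, then $K_{n-1}$ is $H$-minor free, and each of its $(h-1)$-colorings has a color class with at least $\frac{n-1}{h-1}$ vertices.

\begin{corollary} \label{cor_tight}
Let $H$ be a graph with $n$ vertices and with $\td(H)=h \geq 2$.
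The least integer $d$ for which Theorem \ref{liu} holds satisfies
$$\frac{n-1}{h-1}-1 \leq d \leq c(h) \cdot n.$$
\end{corollary}

Since $\td(K_{s,t})=s+1$ for $s \leq t$, the linear bounds in \cite{hw} extend to every $s$.

\begin{corollary}
For every fixed positive integer $s$ and all $t \geq s$, every $K_{s,t}$-minor free graph has an $s$-coloring with defect $O(t)$.
\end{corollary}

Our second result shows that Theorem \ref{liu} has a local cause.
A graph is a {\it depth-$r$ minor} of $G$ if it can be obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$.
Let $\F \nabla r$ be the class of all depth-$r$ minors of graphs in $\F$.
The class $\F$ has {\it bounded expansion} if $\F \nabla r$ has bounded average degree for every $r$.
Examples include proper minor-closed families, classes excluding a topological minor, and graphs drawn in the plane with a bounded number of crossings on each edge; see \cite{no}.

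Given a linear order of $V(G)$, a vertex $u$ is {\it weakly $r$-reachable} from a vertex $v$ if $u$ is the least vertex of some path of length at most $r$ from $v$ to $u$.
The {\it weak coloring number} $\wcol_r(G)$, introduced in \cite{ky}, is the least $\omega$ such that, for some order, at most $\omega$ vertices are weakly $r$-reachable from each vertex.
Zhu \cite{zhu} proved that a class has bounded expansion if and only if $\wcol_r$ is bounded on it for every $r$.

\begin{theorem} \label{shallow}
For every integer $h \geq 2$, there exist integers $r=r(h)$ and $c'=c'(h)$ such that for every positive integer $k$, every graph $G$ that does not contain $\CT_{h,k}$ as a depth-$r$ minor has an $(h-1)$-coloring with defect $c' \cdot \wcol_r(G)^{c'} \cdot k$.
\end{theorem}

So the defect is $O(k)$ in every class with bounded expansion.
In particular, for fixed $t$ and $h$, graphs with no $K_t$-minor and no $\CT_{h,k}$-minor have $(h-1)$-colorings with defect $O(k)$, although $\CT_{h,k}$ has more than $k^{h-1}$ vertices.
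The dependence on $k$ is optimal: $\CT_{h,k-1}$ has no $\CT_{h,k}$-minor, its weak coloring numbers are at most $h$, and its $(h-1)$-colorings require defect at least $k-1$.

A bounded-depth minor of a bounded-depth minor is again a bounded-depth minor.
So if $\F$ has bounded expansion, then so does every $\F \nabla r$.
Applying Theorem \ref{shallow} to these classes gives the following result.

\begin{corollary} \label{cor_be}
If $\F$ has bounded expansion, then $\sup_{r} \chi_\Delta(\F \nabla r) = \sup_{r} \omega_\Delta(\F \nabla r)$.
\end{corollary}

When $\F$ is a proper minor-closed family, $\F \nabla r=\F$ and Corollary \ref{cor_be} is Theorem \ref{liu}.
Some sparsity assumption is necessary.
If $\F$ consists of a sequence of graphs whose girth and chromatic number tend to infinity, then $\chi_\Delta(\F)=\infty$, but $\omega_\Delta(\F \nabla r) \leq 2$ for every $r$.

We do not determine the correct dependence on $h$.
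Our value of $c(h)$ is triply exponential in a polynomial in $h$, so Theorem \ref{main} is much weaker than the bound in \cite{hw} when $H$ is complete.
We do not know whether $c(h)$ can be replaced by an absolute constant.

\subsection{Proof sketch} \label{subsec:sketch}

We assume that $G$ has no $(h-1)$-coloring with small defect, and we construct a minor in three steps.

First, we order the vertices so that each has few earlier neighbors, let every vertex ignore a few of its later neighbors, and color greedily.
Whatever is ignored, color $h$ is used, and a tree-like configuration of bounded size explains why.
We choose many such configurations, each time ignoring the edges that have been used too often.
In the limit we obtain weights on vertices and edges, which we call a flow.
In a flow, a vertex of color $j$ has a random ``parent'' of each smaller color, and each edge to a parent carries only a small fraction of the weight of that parent.

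Second, we convert the flow into a random frame.
A frame consists of $h$ small disjoint connected sets, which will play the roles of the nodes on one root-to-leaf path of a tree.
The essential property is that knowing a marked vertex in one set gives almost no help in guessing a vertex in a later set.
We begin with a vertex of color $h$ and its parents, and we repeatedly process the set of roughly the smallest weight.
This set either becomes part of the final frame or is extended to a parent.
Heavier sets are joined to new parents through resampled copies of the whole configuration.

Third, we assemble many frames into a minor.
The branch set of the root is found in a ball around a vertex, and the subtrees below the root are then embedded one at a time.
To lose only a constant factor, we prove that a tree with $n$ leaves can be embedded at cost $O(n)$ for a suitable cost function on the vertices.
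So the subtrees embedded first do not exhaust the supply of frames.

We use no result of \cite{l}, but two ideas are taken from there.
One is to give each vertex the least color missing from a selected set of its neighbors.
The other is to replace vertices by neighbors of smaller colors, trading one color for one more level of the tree.
The tree-like configurations are the usual certificates for greedy coloring; see \cite{z}.
Growing a ball until its weight stops increasing quickly goes back to Awerbuch \cite{a}, and was applied to minors by Plotkin, Rao, and Smith \cite{prs}.
The reduction to edges between leaves and their ancestors follows the use of weak closures in \cite{nssw}.
Grouping connected sets by their least vertex, as we do in Section \ref{sec:shallow}, is the idea behind the neighborhood covers of \cite{gks}.

\subsection{Organization and notations}

We construct flows in Section \ref{sec:flow} and random frames in Section \ref{sec:frame}.
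Theorem \ref{main} is proved in Section \ref{sec:minor}, and Theorem \ref{shallow} in Section \ref{sec:shallow}.
The only external result used in these proofs is the following theorem of Reed and Wood.

\begin{theorem}[\cite{rw}] \label{rw}
For every graph $H$, every graph with average degree at least $|V(H)|+6.291|E(H)|$ contains $H$ as a minor.
\end{theorem}

Graphs are finite, simple and nonempty.
We write $[n]=\{1,\dots,n\}$.
A graph is {\it $d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.
A set of vertices is {\it connected} if it induces a connected subgraph, and its {\it radius} is the radius of that subgraph.
For a real function $w$ on $V(G)$ and $S \subseteq V(G)$, let $w(S)=\sum_{v \in S}w(v)$.

All random objects take finitely many values.
An {\it outcome} of a random object $T$ is a value taken with positive probability.
For a set $\E$ of outcomes, we write $\PP(\E)$ for $\PP(T \in \E)$.

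\section{Flows} \label{sec:flow}

In this section and the next, $h \geq 2$ is a fixed integer and $q=2^{h-1}$.

Let $d$ and $D$ be positive integers.
A {\it $(d,D)$-flow} in a graph $G$ is a triple of functions $\phi: V(G) \rightarrow [h]$, $w: V(G) \rightarrow {\mathbb R}_{\geq 0}$ and $f: V(G)^2 \rightarrow {\mathbb R}_{\geq 0}$ with the following properties.
	\begin{enumerate}
		\item[(F1)] For every vertex $a$, there are at most $d$ vertices $p$ with $f(a,p)>0$, and all of them are adjacent to $a$.
		\item[(F2)] For every vertex $a$ and every $j \in [\phi(a)-1]$, we have $\sum_{p \in \phi^{-1}(j)}f(a,p)=w(a)$.
		\item[(F3)] For every vertex $p$, we have $\sum_{a}f(a,p) \leq w(p)$ and $\max_a f(a,p) \leq w(p)/D$.
		\item[(F4)] $w(\phi^{-1}(h))=1$ and $w(V(G))=q$.
	\end{enumerate}

\begin{lemma} \label{flow}
Let $d$ and $D$ be positive integers.
If a $d$-degenerate graph $G$ has no $(h-1)$-coloring with defect $d+qh^qD$, then $G$ has a $(d,D)$-flow.
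\end{lemma}

\begin{pf}
Order $V(G)$ so that every vertex has at most $d$ earlier neighbors.
For $I \subseteq [h-1]$, let $\rho(I)=\min(I \cup \{h\})$.
Consider a function $X$ from the $q$ subsets of $[h-1]$ to $V(G)$.
Its {\it arcs} are the pairs $(X(I),X(I \cup \{j\}))$ with $I \subseteq [h-1]$ and $j \in [\rho(I)-1]$, counted with multiplicity.
Each nonempty subset of $[h-1]$ arises as $I \cup \{j\}$ in exactly one such way, so there are $q-1$ arcs.
We call $X$ a {\it witness} if $p$ is an earlier neighbor of $a$ for every arc $(a,p)$.
It {\it fits} a function $\phi: V(G) \rightarrow [h]$ if $\phi(X(I))=\rho(I)$ for all $I$.

A {\it $b$-ban} $\Gamma$ assigns a set $\Gamma(p)$ of at most $b$ vertices to every vertex $p$.
A witness {\it avoids} $\Gamma$ if $a \not \in \Gamma(p)$ for each of its arcs $(a,p)$.

\medskip

\noindent{\bf Claim 1:} Every $(qh^qD)$-ban $\Gamma$ is avoided by a witness that fits some function.

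\noindent{\bf Proof of Claim 1:}
Color the vertices in order.
Give $a$ the least positive integer $\psi(a)$ that is not the color of an earlier neighbor $p$ with $a \not \in \Gamma(p)$.
A vertex $v$ has at most $d$ earlier neighbors, and its later neighbors of color $\psi(v)$ lie in $\Gamma(v)$.
So $\psi$ has defect $d+qh^qD$.
Hence $\psi$ uses a color larger than $h-1$, and therefore uses $h$.

Let $X(\emptyset)$ be a vertex of color $h$.
Once $X(I)$ has been chosen with color $\rho(I)$, for each $j \in [\rho(I)-1]$ let $X(I \cup \{j\})$ be an earlier neighbor $p$ of $X(I)$ with $\psi(p)=j$ and $X(I) \not \in \Gamma(p)$.
Then $X$ avoids $\Gamma$ and fits $\min\{\psi,h\}$.
$\Box$

\medskip

\noindent{\bf Claim 2:} There exists $\phi: V(G) \rightarrow [h]$ such that every $D$-ban is avoided by a witness that fits $\phi$.

\noindent{\bf Proof of Claim 2:}
Suppose that for every $\phi$ there is a $D$-ban $\Gamma_\phi$ that is avoided by no witness fitting $\phi$.
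Choose $\phi$ uniformly at random, and let
$$\Gamma(p)=\{a \in V(G): \PP(a \in \Gamma_\phi(p)) \geq 1/(qh^q)\}.$$
Then $\Gamma$ is a $(qh^qD)$-ban.
Let $X$ be given by Claim 1.
Since $X$ fits some function and involves at most $q$ vertices, it fits the random $\phi$ with probability at least $h^{-q}$.
In that event, $X$ does not avoid $\Gamma_\phi$.
But $X$ avoids $\Gamma$, so the probability that it does not avoid $\Gamma_\phi$ is at most $(q-1)/(qh^q)<h^{-q}$, a contradiction.
$\Box$

\medskip

Fix $\phi$ as in Claim 2.
We choose witnesses $X_1,X_2,\dots$ that fit $\phi$.
Suppose that $N \geq 0$ and $X_1,\dots,X_N$ have been chosen.
Let $w_N(v)$ be the number of pairs $(i,I)$ with $i \in [N]$ and $X_i(I)=v$.
Let $f_N(a,p)$ be the total number of arcs of $X_1,\dots,X_N$ equal to $(a,p)$.
Then $\sum_a f_N(a,p) \leq w_N(p)$, so the sets $\{a: f_N(a,p)>w_N(p)/D\}$ form a $D$-ban.
Let $X_{N+1}$ be a witness that fits $\phi$ and avoids this ban.

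By induction, $f_N(a,p) \leq w_N(p)/D+q$ for all $N,a,p$.
For $N \geq 1$, the triple $(\phi,w_N/N,f_N/N)$ satisfies (F1), (F2), (F4) and the first inequality in (F3).
These triples form a bounded sequence, and any limit point of it is a $(d,D)$-flow.
\end{pf}

\bigskip

Let $(\phi,w,f)$ be a $(d,D)$-flow.
If $w(a)>0$ and $j \in [\phi(a)-1]$, then a {\it random $j$-parent} of $a$ is a vertex $p \in \phi^{-1}(j)$ chosen with probability $f(a,p)/w(a)$.
This is a probability distribution by (F2), and $p$ is adjacent to $a$ by (F1).
The two inequalities in (F3) give the following facts.
	\begin{enumerate}
		\item[(R1)] If $a$ is fixed, then $\PP(p=u) \leq \frac{w(u)}{Dw(a)}$ for every vertex $u$.
		\item[(R2)] If $a$ is random and $\PP(a=v) \leq Mw(v)$ for every vertex $v$, then $\PP(p=u) \leq Mw(u)$ for every vertex $u$.
	\end{enumerate}

\section{Using a flow to construct frames} \label{sec:frame}

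An {\it $m$-frame} $T$ in a graph $G$ consists of pairwise disjoint connected sets $Y_1,\dots,Y_m$ and vertices $y_i \in Y_i$ for $i \in [m]$, such that $Y_m=\{y_m\}$ and $y_m$ has a neighbor in each of $Y_1,\dots,Y_{m-1}$.
We write $Y_{>i}=\bigcup_{i'>i}Y_{i'}$ and $V(T)=\bigcup_i Y_i$.
Note that $V(T)$ is connected.
A random $m$-frame $T$ has {\it size at most $s$} if $|V(T)| \leq s$ in every outcome.
For $i \in [m-1]$ and $u \in V(G)$, let
$$\sigma_i(u)=\max_{v \in V(G)}\PP(y_i=u \text{ and } v \in Y_{>i}).$$
For a positive real number $D$, we say that $T$ is {\it $D$-spread} if $\sigma_i(V(G)) \leq 1/D$ for every $i \in [m-1]$.
In other words, every rule for guessing a vertex of $Y_{>i}$ from $y_i$ succeeds with probability at most $1/D$.

The goal of this section is to construct a spread random $h$-frame of bounded size.
We build it one set at a time.
Until Lemma \ref{frame}, we fix a $(d,D)$-flow $(\phi,w,f)$ in $G$.

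Let $I \subseteq [h-1]$ and $g \in [h]-I$.
A {\it partial frame} $T$ of {\it type} $(I,g)$ consists of {\it closed} sets $Y_i$ for $|I|<i \leq h$ and {\it open} sets $A_j$ for $j \in I$, each with a specified vertex called its {\it mark}, such that
	\begin{itemize}
		\item these $h$ sets are pairwise disjoint and connected,
		\item $Y_h=\{x\}$ for a vertex $x$ with $\phi(x)=h$ that has a neighbor in each of the other sets, and
		\item $\phi(v) \geq j$ for every $j \in I$ and $v \in A_j$.
	\end{itemize}
We denote the mark of $Y_i$ by $y_i$ and the mark of $A_j$ by $a_j$.
Let $V(T)$ be the union of all the sets, and let $Y_*$ be the union of the closed sets.
Let $b_j$ be a vertex of maximum weight in $A_j$, with ties broken by a fixed order.
When $I=\emptyset$, a partial frame is an $h$-frame.

A random partial frame $T$ of a fixed type $(I,g)$ is {\it $M$-controlled} if the following hold for all vertices $u$ and $v$.
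	\begin{enumerate}
		\item[(P1)] $|V(T)| \leq M$ in every outcome, and $\PP(v \in V(T)) \leq Mw(v)$.
		\item[(P2)] In every outcome, if $v \in Y_*$, or if $v \in A_j$ and $\phi(v)>j$ for some $j \in I$, then $w(v) \leq Mw(b_{j'})$ for all $j' \in I$.
		\item[(P3)] $\PP(y_i=u \text{ and } v \in Y_{>i}) \leq Mw(u)/D$ whenever $|I|<i<h$.
		\item[(P4)] $\PP(a_j=u \text{ and } v \in Y_*) \leq Mw(u)/D$ whenever $j \in I$ and $j<g$.
	\end{enumerate}
By (P1), every vertex in an outcome has positive weight.
Property (P4) says that the open sets with index less than $g$ are ready to be closed.

\begin{lemma} \label{start}
If $D \geq 2d$, then there exists an $h$-controlled random partial frame of type $([h-1],h)$.
\end{lemma}

\begin{pf}
Choose $x \in \phi^{-1}(h)$ with probability $w(x)$.
For each $j \in [h-1]$, let $a_j$ be a random $j$-parent of $x$, and let $A_j=\{a_j\}$.
By (F1) and (R1), the probability that $w(a_j)<w(x)$ for some $j$ is at most $d/D \leq 1/2$.
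Condition on the complementary event, which at most doubles probabilities.
Then (P2) holds, (P1) follows from (R2), and (P3) is vacuous.
Finally, $\PP(a_j=u \text{ and } x=v) \leq 2f(v,u) \leq 2w(u)/D$, so (P4) holds.
\end{pf}

\begin{lemma} \label{step}
Let $M$ be a positive integer, let $K=2^{h+3}h^3M^3$, and let $M'=2MK^h$.
If $D \geq M'$ and there exists an $M$-controlled random partial frame of type $(I,g)$ with $I \neq \emptyset$, then there exists an $M'$-controlled random partial frame of a type $(I',g')$ with $\sum_{j \in I'}j<\sum_{j \in I}j$.
\end{lemma}

\begin{pf}
Some $t \in I$ minimizes $w(b_j)K^j$ over $j \in I$ with probability at least $1/h$.
Fix such a $t$, and let $T$ be the given random partial frame conditioned on this event.
The probability bounds in (P1), (P3) and (P4) hold for $T$ with $hM$ in place of $M$.
Let $J=\{j \in I: j<t\}$.
In every outcome of $T$,
\begin{equation} \label{weights}
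w(b_j) \geq Kw(b_t) \text{ for } j \in J, \qquad \text{and} \qquad w(b_j) \geq K^{-h}w(b_t) \text{ for } j \in I.
\end{equation}

Let $\tau=\tau(T)$ be the number of the form $2^i$, with $i \in {\mathbb Z}$, such that $\tau/2<w(b_t) \leq \tau$.
Call a vertex $v$ {\it light} if $w(v) \leq M\tau$.
By (P2),
	\begin{itemize}
		\item[(i)] all vertices in $Y_* \cup A_t$ are light, and so is every $v \in A_j$ with $\phi(v) \neq j$, for each $j \in I$.
	\end{itemize}

For $j \in J$, let $\pi_j(b,\theta)=\PP(b_j=b \text{ and } \tau=\theta)$.
Given $T$, choose partial frames $T^j$ for $j \in J$ independently, where $T^j$ has the distribution of $T$ conditioned on $b_j$ and $\tau$ taking the values that they take in $T$.
Each $T^j$ has the same unconditional distribution as $T$.
Since $\tau(T^j)=\tau(T)$, statement (i) also holds for $T^j$, with the same meaning of ``light''.
Let
$$R_j=A_j(T^j) \cup \{x(T^j)\} \cup A_t(T^j).$$
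This set is connected, and it contains both $b_j(T)$ and $b_t(T^j)$.
Note that $\phi(v) \geq j$ for all $v \in R_j$, and $\phi(b_t(T^j)) \geq t>j$.

We modify $T$ as follows.
	\begin{itemize}
		\item For each $j \in J$, let $p_j$ be a random $j$-parent of $b_t(T^j)$.
			Replace $A_j$ by $A_j \cup R_j \cup \{p_j\}$, with mark $p_j$.
		\item If $t<g$, then turn $A_t$ into the closed set $Y_{|I|}$, keeping its mark.
			Let $I'=I-\{t\}$ and $J'=J$.
		\item If $t>g$, then let $p_g$ be a random $g$-parent of $b_t(T)$.
			Replace $A_t$ by the open set $A_t \cup \{p_g\}$, with index $g$ and mark $p_g$.
			Let $I'=(I-\{t\}) \cup \{g\}$ and $J'=J \cup \{g\}$.
	\end{itemize}
All other sets and marks are unchanged.
Let $g'=t$.
Then $g' \not \in I'$, the sum of $I'$ is less than the sum of $I$, and $J'=\{j \in I': j<g'\}$.
The resulting $h$ sets, which we call the {\it new sets}, satisfy every requirement for a partial frame of type $(I',g')$, except possibly disjointness.
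By (i),
	\begin{itemize}
		\item[(ii)] if a vertex $v$ of a new set is not light, then this set is open and its index is $\phi(v)$.
	\end{itemize}
Each $p_j$ is a random parent of a vertex of weight more than $\tau/2$.
So (R1) gives
\begin{equation} \label{parent}
\PP\big(p_j=u \mid T,(T^{j'})_{j' \in J}\big) \leq \frac{2w(u)}{D\tau} \qquad \text{for all } j \in J' \text{ and } u \in V(G).
\end{equation}

\noindent{\bf Claim 1:} The new sets are pairwise disjoint with probability at least $1/2$.

\noindent{\bf Proof of Claim 1:}
By (ii), a vertex lying in two new sets is light.
The sets of $T$ are disjoint, and the vertices $p_j$ have distinct values of $\phi$.
So if two new sets intersect, then one of the following events occurs.
	\begin{itemize}
		\item[(a)] For some $j \in J$, a light vertex of $V(T) \cup \bigcup_{j' \in J-\{j\}}V(T^{j'})$ lies in $V(T^j)$.
		\item[(b)] For some $j \in J'$, $p_j$ is a light vertex of $V(T) \cup \bigcup_{j' \in J}V(T^{j'})$.
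	\end{itemize}
Each of these unions has at most $hM$ vertices.
By (\ref{parent}), event (b) has probability at most $h \cdot hM \cdot 2M/D \leq 1/4$.

For (a), fix $j \in J$ and condition on $T$ and on all $T^{j'}$ with $j' \neq j$.
By (P1), a given light vertex $v$ lies in $V(T^j)$ with probability at most
$$\frac{hMw(v)}{\pi_j(b_j,\tau)} \leq \frac{hM^2\tau}{\pi_j(b_j,\tau)}.$$
Sum over the at most $hM$ relevant vertices and take the expectation.
We find that (a) occurs for this $j$ with probability at most $h^2M^3\sum \theta$, where the sum is over the pairs $(b,\theta)$ with $\pi_j(b,\theta)>0$.
For such a pair, $\theta$ is a power of two, and $\theta<2w(b)/K$ by (\ref{weights}).
Hence $\sum \theta \leq 4w(V(G))/K=2^{h+1}/K$.
So the probability for this $j$ is at most $1/(4h)$, and event (a) has probability at most $1/4$.
$\Box$

\medskip

Let $T'$ consist of the new sets, conditioned on their being disjoint.

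\medskip

\noindent{\bf Claim 2:} $T'$ is $M'$-controlled.

\noindent{\bf Proof of Claim 2:}
By Claim 1, the conditioning at most doubles probabilities.
So it suffices to work before the conditioning and to prove the probability bounds with $M'/2$.

The new sets have at most $h(M+1)$ vertices in total.
A vertex $v$ in a new set lies in $V(T)$, lies in some $V(T^j)$, or equals some $p_j$.
There are at most $2h$ of these events, and each has probability at most $hMw(v)$ by (P1) and (R2).
This proves (P1).

By (ii), every vertex $v$ to which (P2) applies in $T'$ is light, so $w(v) \leq 2Mw(b_t)$.
Every new open set contains an open set of $T$, so by (\ref{weights}) it contains a vertex of weight at least $K^{-h}w(b_t)$.
This proves (P2).

Property (P3) is inherited from $T$ for the sets that were already closed.
A further set is closed only if $t<g$, and then (P3) for this set is (P4) for $A_t$ in $T$.

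It remains to prove (P4).
Let $j \in J'$, and let $Y_*'$ be the union of the new closed sets.
This set is determined by $T$, is contained in $V(T)$, and consists of light vertices.
So $v \in Y_*'$ implies $\tau \geq w(v)/M$.
If $w(v)=0$, then $v$ is never in $Y_*'$.
Otherwise, (\ref{parent}) gives
$$\PP(p_j=u \text{ and } v \in Y_*') \leq \PP(v \in V(T)) \cdot \frac{2Mw(u)}{Dw(v)} \leq \frac{2hM^2w(u)}{D},$$
as required.
$\Box$

\medskip

This proves the lemma.
\end{pf}

\begin{lemma} \label{frame}
For every integer $h \geq 2$, there exists a positive integer $s=s(h)$ such that the following holds for every positive integer $D$.
If a $D$-degenerate graph $G$ has no $(h-1)$-coloring with defect $sD$, then there exists a $D$-spread random $h$-frame in $G$ of size at most $s$.
\end{lemma}

\begin{pf}
Let $M$ be obtained from $h$ by applying the increasing map $M \mapsto M'$ of Lemma \ref{step} a total of $\binom{h}{2}$ times.
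Define $s=1+q^2h^qM$, and let $D_0=qMD$.
Then $sD=D+qh^qD_0$, so $G$ has a $(D,D_0)$-flow by Lemma \ref{flow}.
Since $D_0 \geq 2D$ and $D_0 \geq M$, we can apply Lemma \ref{start}, and then apply Lemma \ref{step} until $I=\emptyset$.
The sum of $I$ starts at $\binom{h}{2}$, so there are at most that many steps.
The result is an $M$-controlled random $h$-frame.
Its size is at most $M \leq s$.
By (P3) and (F4), $\sigma_i(V(G)) \leq Mq/D_0=1/D$ for every $i \in [h-1]$.
\end{pf}

\section{Using frames to find minors} \label{sec:minor}

An {\it $m$-tree} is a rooted tree in which every leaf has depth $m$.
In particular, a $1$-tree is a single node, which counts as a leaf.
Let $F$ be an $m$-tree, and let $T$ be a random $m$-frame.
A {\it model} of $F$ in $T$ is a family $(B_t: t \in V(F))$ of pairwise disjoint connected sets such that
	\begin{itemize}
		\item every vertex of every $B_t$ lies in some outcome of $T$, and
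		\item for every root-to-leaf path $t_1t_2 \dots t_m$ of $F$, some outcome of $T$ satisfies $Y_i \subseteq B_{t_i}$ for all $i \in [m]$.
	\end{itemize}
So there is an edge between $B_t$ and $B_{t'}$ whenever $t$ is a leaf and $t'$ is a proper ancestor of $t$.
These edges are enough for our purposes.

\begin{lemma} \label{tree}
For every graph $H$ with $\td(H)=h$, there exists an $h$-tree $F$ with $|V(H)|$ leaves such that the following holds.
If $F$ has a model in a random $h$-frame in $G$, then $H$ is a minor of $G$.
If all sets of the model have radius at most $s$, then $H$ is a depth-$(3s+1)$ minor of $G$.
Moreover, if $H=\CT_{h,k}$, then $F$ can be chosen so that every node has at most $k+1$ children.
\end{lemma}

\begin{pf}
Let $F_0$ be a rooted tree of height $h$ whose closure contains $H$; if $H=\CT_{h,k}$, let $F_0$ be the balanced $k$-ary tree.
For each $v \in V(H)$ of depth less than $h$, attach to $v$ a new path ending in a leaf $t_v$ of depth $h$.
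For each $v \in V(H)$ of depth $h$, let $t_v=v$.
Let $F$ consist of the nodes $t_v$ and their ancestors.

Given a model of $F$, the sets $B_v \cup B_{t_v}$ for $v \in V(H)$ are disjoint and connected.
They have radius at most $3s+1$ if all sets of the model have radius at most $s$.
If $uv \in E(H)$, then we may assume that $u$ is a proper ancestor of $v$, so there is an edge between $B_u$ and $B_{t_v}$.
\end{pf}

\bigskip

For $m \geq 2$, deleting $Y_1$ and $y_1$ from an $m$-frame leaves an $(m-1)$-frame, called its {\it truncation}.
For a $D$-spread random $m$-frame $T$ of size at most $s$, define
$$W_T(u)=\PP(u \in V(T))+D\sum_{i \in [m-1]}\sigma_i(u).$$
Since $m \leq s$, we have $W_T(V(G)) \leq 2s-1$.
The next lemma shows that conditioning on an unlikely event does little harm if the event is confined to a set of comparable weight.

\begin{lemma} \label{truncate}
Let $T$ be a $D$-spread random $m$-frame with $m \geq 2$.
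Let $\E$ be a nonempty set of outcomes of $T$, all contained in a set $U \subseteq V(G)$, and suppose that $W_T(U) \leq L \cdot \PP(\E)$.
Let $T'$ be the truncation of $T$, conditioned on $\E$.
Then $T'$ is $(D/L)$-spread, and $\PP(v \in V(T')) \leq L/D$ for every vertex $v$.
\end{lemma}

\begin{pf}
For every $i \in [m-1]$,
$$\sum_{u \in V(G)}\max_{v \in V(G)}\PP(y_i=u \text{ and } v \in Y_{>i} \mid \E) \leq \frac{\sigma_i(U)}{\PP(\E)} \leq \frac{W_T(U)}{D \cdot \PP(\E)} \leq \frac{L}{D}.$$
The cases $i \geq 2$ give the first assertion, and the case $i=1$ implies the second.
\end{pf}

\bigskip

Given a function $\gamma: V(G) \rightarrow [0,1]$, the {\it $\gamma$-cost} of a model is $\sum_{t}\gamma(B_t)$.

\begin{lemma} \label{embed}
For any positive integers $m,s,\alpha$, there exists a positive integer $C=C(m,s,\alpha)$ such that the following holds.
Let $F$ be an $m$-tree with $n$ leaves, and let $\lambda \geq C$ be a real number.
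Let $T$ be a $(\lambda n)$-spread random $m$-frame in $G$ of size at most $s$.
Let $\gamma: V(G) \rightarrow [0,1]$ satisfy $\gamma(V(G)) \leq \lambda^\alpha n$.
Then $F$ has a model in $T$ of $\gamma$-cost at most $Cn$.
\end{lemma}

\begin{pf}
We use induction on $m$.
If $m=1$, then any outcome of $T$ is a model, and we take $C=1$.
So assume $m \geq 2$.
Define
$$C'=C(m-1,s,3\alpha), \qquad \ell=(2\alpha+1)s, \qquad C_1=2^{s+\ell+3}s^2, \qquad C=(4C_1C')^6.$$
Let $D=\lambda n$ and $K=\sqrt{\lambda}$.
Since $\lambda \geq C$,
\begin{equation} \label{large}
K \geq 8s^2(\ell+1), \qquad K \geq 4C_1C', \qquad K/(2C_1) \geq \lambda^{1/3}.
\end{equation}
Let $W=W_T+\gamma/(\lambda^\alpha n)$.
Then $W(V(G)) \leq 2s$.

Start with the set $\Omega$ of all outcomes of $T$.
As long as there is a vertex $v$ in some member of $\Omega$ such that the members of $\Omega$ containing $v$ have total probability less than $W(v)/(4s)$, delete these members.
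Each vertex causes at most one deletion, so the deleted outcomes have total probability at most $1/2$.
Let $\Omega$ be the nonempty set that remains, and let $G_0$ be the subgraph of $G$ induced by the vertices of its members.
Then
\begin{equation} \label{clean}
\PP(T \in \Omega \text{ and } v \in V(T)) \geq W(v)/(4s) \qquad \text{for every } v \in V(G_0).
\end{equation}

Fix $z \in V(G_0)$.
For every integer $i$, let $N_i$ be the set of vertices at distance at most $is$ from $z$ in $G_0$; so $N_i=\emptyset$ when $i<0$.
Since $W(z)>0$ and $G_0$ is finite, there is a least integer $r \geq 0$ with $W(N_{r+1}) \leq K \cdot W(N_r)$.
Let $N^*=N_{r-2\alpha}$.
By the minimality of $r$, we have $W(N^*) \leq K^{-2\alpha}W(N_r)$.
Hence
\begin{equation} \label{core}
W(N^*) \leq W(N_r)/K \qquad \text{and} \qquad \gamma(N^*) \leq \lambda^\alpha n \cdot W(N^*) \leq 2sn.
\end{equation}
For every $u \in N_{r+1}$, let $Q_u$ be the vertex set of a fixed shortest path in $G_0$ from $u$ to $z$.
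Then $|Q_u-N^*| \leq \ell$.

\medskip

\noindent{\bf Claim 1:} There exist $R \subseteq V(G)$ and $\E \subseteq \Omega$ with $\PP(\E) \geq W(N_r)/C_1$ such that every member of $\E$ is contained in $N_{r+1}$ and satisfies $Y_{>1} \subseteq R$ and $(Y_1 \cup Q_{y_1}) \cap R=\emptyset$.

\noindent{\bf Proof of Claim 1:}
Let $\E_0$ be the set of members of $\Omega$ that meet $N_r$.
They are connected and have at most $s$ vertices, so they are contained in $N_{r+1}$.
Summing (\ref{clean}) over $v \in N_r$ gives $\PP(\E_0) \geq W(N_r)/(4s^2)$.

Let $\E_1$ be the set of members of $\E_0$ in which $Y_{>1}$ is disjoint from $N^* \cup Q_{y_1}$.
The probability that $T$ meets $N^*$ is at most $W(N^*) \leq W(N_r)/K$.
The probability that $T \in \E_0$ and $Y_{>1}$ meets $Q_{y_1}-N^*$ is at most
$$\ell \cdot \sigma_1(N_{r+1}) \leq \frac{\ell \cdot W(N_{r+1})}{D} \leq \frac{\ell K \cdot W(N_r)}{\lambda} = \frac{\ell \cdot W(N_r)}{K}.$$
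So $\PP(\E_1) \geq W(N_r)/(8s^2)$ by (\ref{large}).

Put each vertex of $V(G)-N^*$ into $R$ independently with probability $1/2$.
A fixed member of $\E_1$ satisfies $Y_{>1} \subseteq R$ and $(Y_1 \cup Q_{y_1}) \cap R=\emptyset$ with probability at least $2^{-s-\ell}$.
So for some $R$, the set $\E$ of such members has $\PP(\E) \geq 2^{-s-\ell}\PP(\E_1) \geq W(N_r)/C_1$.
$\Box$

\medskip

Let $T'$ be the truncation of $T$, conditioned on $\E$.
Let $D'=D/(C_1K)=nK/C_1$.
Since $W_T(N_{r+1}) \leq K \cdot W(N_r) \leq C_1K \cdot \PP(\E)$, Lemma \ref{truncate} shows that $T'$ is $D'$-spread and that $\PP(v \in V(T')) \leq 1/D'$ for every $v$.
So
$$\gamma'(v)=\tfrac12\big(\gamma(v)+D' \cdot \PP(v \in V(T'))\big)$$
defines a function from $V(G)$ to $[0,1]$.
Since $sD' \leq nK \leq \lambda^\alpha n$, we have $\gamma'(V(G)) \leq \lambda^\alpha n$.

Let $F_1,\dots,F_k$ be the $(m-1)$-trees rooted at the children of the root of $F$.
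Let $n_i$ be the number of leaves of $F_i$, so that $\sum_i n_i=n$.

\medskip

\noindent{\bf Claim 2:} There exist pairwise disjoint models of $F_1,\dots,F_k$ in $T'$ such that the model of $F_i$ has $\gamma'$-cost at most $C'n_i$.

\noindent{\bf Proof of Claim 2:}
Suppose that the models of $F_1,\dots,F_{i-1}$ have been found, and let $S$ be the set of vertices that they use.
By (\ref{large}),
$$\PP(V(T') \cap S \neq \emptyset) \leq \frac{2\gamma'(S)}{D'} \leq \frac{2C'n}{D'} = \frac{2C'C_1}{K} \leq \frac12.$$
Let $T'_i$ be $T'$ conditioned on avoiding $S$.
It is $(D'/2)$-spread, that is, $(\lambda_in_i)$-spread for $\lambda_i=D'/(2n_i)$.
Let $\lambda'=D'/(2n)=K/(2C_1)$.
By (\ref{large}), $\lambda_i \geq \lambda' \geq C'$ and
$$\lambda_i^{3\alpha}n_i = \lambda_i^{3\alpha-1}\lambda'n \geq (\lambda')^{3\alpha}n \geq \lambda^\alpha n \geq \gamma'(V(G)).$$
By the induction hypothesis, $F_i$ has a model in $T_i'$ of $\gamma'$-cost at most $C'n_i$.
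This is also a model in $T'$, and it is disjoint from $S$.
$\Box$

\medskip

The models in Claim 2 are contained in $R$.
For every leaf $t$ of $F$, choose $T_t \in \E$ whose truncation satisfies the second condition in the definition of a model for the path ending at $t$.
Assign to the root of $F$ the set
$$B=\bigcup_{t}\big(Y_1(T_t) \cup Q_{y_1(T_t)}\big),$$
where the union is over the $n$ leaves.
Each term is connected and contains $z$, so $B$ is connected.
Moreover, $B \subseteq V(G_0)$, and $B \cap R=\emptyset$ by Claim 1.
So we have a model of $F$ in $T$.

Since $|B-N^*| \leq (s+\ell)n$, it follows from (\ref{core}) that $\gamma(B) \leq (3s+\ell)n$.
Since $\gamma \leq 2\gamma'$, the other sets have total $\gamma$-cost at most $2C'n$.
Finally, $3s+\ell+2C' \leq C$.
This proves the lemma.
\end{pf}

\bigskip

\noindent{\bf Proof of Theorem \ref{main_dummy_placeholder_unused}\iffalse\fi}\phantom{}\vspace{-\baselineskip}

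\noindent{\bf Proof of Theorem \ref{main}:}
Let $s=s(h)$ be given by Lemma \ref{frame}.
Let $\lambda=\max\{7h,C(h,s,1)\}$, where $C$ is given by Lemma \ref{embed}.
Define $c(h)=s\lambda$.

Let $H$ be a graph with $n$ vertices and $\td(H)=h$, and let $G$ be $H$-minor free.
A node of a rooted tree of height $h$ has at most $h-1$ proper ancestors, so $|E(H)| \leq (h-1)n$.
By Theorem \ref{rw}, every subgraph of $G$ has average degree less than $7hn$.
So $G$ is $(\lambda n)$-degenerate.

Suppose that $G$ has no $(h-1)$-coloring with defect $s\lambda n$.
By Lemma \ref{frame}, there is a $(\lambda n)$-spread random $h$-frame $T$ in $G$ of size at most $s$.
Let $F$ be the $h$-tree with $n$ leaves given by Lemma \ref{tree}.
By Lemma \ref{embed} with $\alpha=1$ and $\gamma=0$, there is a model of $F$ in $T$.
So $H$ is a minor of $G$, a contradiction.
$\Box$

\section{Shallow minors} \label{sec:shallow}

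When the weak coloring numbers are small, we do not need to grow balls.
The frames can instead be grouped by their least vertices.
This keeps the radii bounded, and it produces many disjoint models at once.

\begin{lemma} \label{local}
Let $m,s,k,\omega$ be positive integers, let $L=8s(2\omega)^s$, and let $D \geq L^mk$.
Let $G$ be a graph with $\wcol_s(G) \leq \omega$, and let $T$ be a $D$-spread random $m$-frame in $G$ of size at most $s$.
Then the balanced $k$-ary tree of height $m$ has a model in $T$ whose sets have radius at most $s$.
If in addition $\PP(v \in V(T)) \leq 1/D$ for every vertex $v$, then there are $k$ pairwise disjoint such models.
\end{lemma}

\begin{pf}
We use induction on $m$.
If $m=1$, then every outcome of $T$ is a model consisting of one vertex, and under the additional assumption there are at least $D \geq k$ outcomes.
So assume $m \geq 2$.

Fix an order of $V(G)$ such that for every $v$, the set $Z(v)$ of vertices weakly $s$-reachable from $v$ has size at most $\omega$.
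Let $z(T)$ be the least vertex of $V(T)$.
Since $V(T)$ is connected and has at most $s$ vertices, $z(T) \in Z(v)$ for every $v \in V(T)$.
Hence
$$\PP(z(T) \not \in Y_1) \leq \PP(Z(y_1) \cap Y_{>1} \neq \emptyset) \leq \omega \cdot \sigma_1(V(G)) \leq \omega/D \leq 1/2.$$

Independently give every vertex $v$ a uniformly random label from $Z(v) \times \{1,2\}$.
For $z \in V(G)$, let $U_z$ be the set of vertices labelled $(z,1)$ or $(z,2)$.
Let $\E_z$ be the set of outcomes of $T$ in which $z(T)=z \in Y_1$, all vertices of $Y_1$ are labelled $(z,1)$, and all vertices of $Y_{>1}$ are labelled $(z,2)$.
An outcome with $z(T) \in Y_1$ lies in $\E_{z(T)}$ with probability at least $(2\omega)^{-s}$.
So we can fix the labels so that
$$\sum_{z}\PP(\E_z) \geq \tfrac12(2\omega)^{-s}=4s/L.$$
Call $z$ {\it rich} if $\PP(\E_z)>W_T(U_z)/L$.
The sets $U_z$ are disjoint and $W_T(V(G)) \leq 2s$, so the sum of $\PP(\E_z)$ over the rich vertices is at least $2s/L$.
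In particular, there is a rich vertex.
Under the additional assumption, $\PP(\E_z) \leq \PP(z \in V(T)) \leq 1/D$ for every $z$, so there are at least $2sD/L \geq k$ rich vertices.
It therefore suffices to find a model contained in $U_z$ for each rich $z$.

Let $z$ be rich, and let $T'$ be the truncation of $T$, conditioned on $\E_z$.
By Lemma \ref{truncate} and the induction hypothesis, the balanced $k$-ary tree of height $m-1$ has $k$ disjoint models in $T'$ whose sets have radius at most $s$.
All their vertices are labelled $(z,2)$.
Assign to the root the union of the sets $Y_1$ over all members of $\E_z$.
The vertices of this union are labelled $(z,1)$.
It is connected and has radius at most $s$, because each of these sets is connected, contains $z$, and has at most $s$ vertices.
This gives the required model.
\end{pf}

\bigskip

\noindent{\bf Proof of Theorem \ref{shallow}:}
Let $s=s(h)$ be given by Lemma \ref{frame}.
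Define $r=3s+1$ and $c'=2s(2^{s+3}s)^h$.

Let $G$ be a graph that does not contain $\CT_{h,k}$ as a depth-$r$ minor.
Let $\omega=\wcol_r(G)$, $L=8s(2\omega)^s$ and $D=L^h(k+1)$.
Then $sD \leq c'\omega^{c'}k$.
Every earlier neighbor of a vertex is weakly $r$-reachable from it, so $G$ is $\omega$-degenerate and hence $D$-degenerate.

Suppose that $G$ has no $(h-1)$-coloring with defect $sD$.
By Lemma \ref{frame}, there is a $D$-spread random $h$-frame $T$ in $G$ of size at most $s$.
Since $\wcol_s(G) \leq \omega$, Lemma \ref{local} gives a model in $T$ of the balanced $(k+1)$-ary tree of height $h$ whose sets have radius at most $s$.
This model contains a model of the tree $F$ that Lemma \ref{tree} provides for $H=\CT_{h,k}$.
So $\CT_{h,k}$ is a depth-$r$ minor of $G$, a contradiction.
$\Box$

\end{document}
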